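\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{\indent\sc Theorem}[section]
\newtheorem{lemma}[thm]{\indent\sc Lemma}
\newtheorem{prop}[thm]{\indent\sc Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{\indent\sc Definition}
\newtheorem{rem}[thm]{\indent\sc Remark}
\newtheorem{con}[thm]{\indent\sc Construction}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\O{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Weyl chambers and Losev-Manin moduli spaces]
{Weyl chambers and Losev-Manin moduli spaces:
a short proof of the theorems of Batyrev and Blume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batyrev and Blume described the functor of the toric variety $X(R)$
of a root system $R$ by maps to $\P^1$ indexed by the roots, and
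identified it for $R=A_n$ with the Losev-Manin moduli functor. We give
short proofs of both theorems over arbitrary schemes. The first is
obtained by gluing affine charts. For the second, all equations of a
pointed chain and of its moduli come from one fact: a function with at
most a simple pole along one marked section is determined by its values
at the two ends of the chain.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a root system. Its Weyl chambers are the maximal cones of a
fan, which defines a smooth projective toric scheme $X(R)$ over $\Z$.
Every root $\alpha$ is a character of the dense torus and extends to a
morphism $x^\alpha\colon X(R)\to\P^1$. The main result of Batyrev and
Blume \cite[Thm.~1.20]{BB11} states that these morphisms are universal
for the relations $x^\alpha x^{-\alpha}=1$ and
$x^\alpha x^\beta=x^{\alpha+\beta}$, read homogeneously. For toric
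varieties not attached to root systems, the functor of points had been
treated by Mumford \cite[Ch.~I]{AMRT} and Cox \cite{Co95}.

In type $A$ the functor has a second meaning. Losev and Manin
\cite{LM00} constructed the fine moduli space $\overline{L}_{n+1}$ of
stable chains of projective lines with $n+1$ marked points by an
induction modelled on that of Knudsen \cite{Kn83}, and then recognised
it as $X(A_n)$. Batyrev and Blume \cite[Thm.~3.19]{BB11} compared the
two functors directly. Their method is related to the description of
$\overline{M}_{0,n}$ by cross-ratios due to Gerritzen, Herrlich and van
der Put \cite{GHP88}. The Losev-Manin spaces also arise from weighted
stable curves \cite[\S 6.4]{Ha03}, from quiver representations
\cite{BH15} and from curves with vector fields \cite{Za21}.

The purpose of this paper is to prove both theorems of \cite{BB11}, in
their full generality, with fewer tools. In \cite{BB11} the first
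theorem rests on a closed embedding of $X(R)$ into a product of
projective lines and on the determination of its equations. We construct
the morphism to $X(R)$ chart by chart, and the embedding with its
equations becomes a consequence. The second theorem is proved there by
contracting a family of chains onto families with one, two and three
marked sections and examining the strata of the base. We replace this by
one identity, Proposition \ref{prop:coordinates}(b), which holds because
the difference of its two sides has one pole and two zeros. It gives the
equations of the curve, and its restriction to the marked sections gives
the equations of the moduli space. The argument needs no theory of
contraction or stabilisation, no induction on $n$ and no stratification,
and it is unaffected by nilpotent elements on the base.

No result of \cite{BB11} or \cite{LM00} is assumed, but we owe several
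ideas to \cite{BB11}: the universal curve with its equations and affine
charts, the maps to $\P^1$ given by the marked sections, and the final
reduction to fibres. Apart from elementary properties of root systems
and fans, we quote only general results on proper flat morphisms. They
are stated in Subsection \ref{subsec:moduli}.

\medskip

{\bf Outline of the paper.}
Section \ref{sec:R} proves the description of the functor of $X(R)$ for
every root system (Theorem \ref{thm:R}). In Section \ref{sec:A} we write
it out in type $A$ and obtain a flat family over $X(A_n)$. In Section
\ref{sec:LM} we show that this is the universal family of stable pointed
chains (Theorem \ref{thm:LM}).

\section{The functor of the toric variety of a root system}
\label{sec:R}

\subsection{\boldmath $R$-data}
Let $R$ be a reduced crystallographic root system, $M(R)$ its root
lattice and $N(R)$ the dual lattice. The Weyl chambers in $N(R)_\Q$ and
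their faces form the fan of $X(R)$. A set of simple roots $S$ is a basis
of $M(R)$, and the chart belonging to its chamber is the affine space
\[X_S=\Spec\Z[x^\alpha;\:\alpha\in S].\]

\begin{defi}[{\cite[Def.~1.17]{BB11}}]
{\sl $R$-data} on a scheme $Y$ consist of an open subset
$U_\alpha\subseteq Y$ and a function $f_\alpha\in\O_Y(U_\alpha)$ for each
$\alpha\in R$, subject to two conditions.
\begin{enumerate}[\rm(i)]
\item The sets $U_\alpha$ and $U_{-\alpha}$ cover $Y$. Their intersection
is the locus where $f_\alpha$ is invertible, and there
$f_\alpha f_{-\alpha}=1$.
\item If $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ are roots, then
$U_\gamma$ contains $U_\alpha\cap U_\beta$, and on this intersection
$f_\gamma=f_\alpha f_\beta$.
\end{enumerate}
The set of $R$-data on $Y$ is denoted by $F_R(Y)$. Pull-back makes $F_R$
a contravariant functor.
\end{defi}

We write a morphism $a\colon Y\to\P^1$ as $(a':a'')$, where $a',a''$ are
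generating sections of a line bundle, and we put $0=(0:1)$, $1=(1:1)$,
$\infty=(1:0)$. Where $a''$ generates, we call $a$ {\sl finite} and
identify it with the function $a'/a''$. Condition (i) says that each
$f_\alpha$ is a morphism $Y\to\P^1$, finite exactly on $U_\alpha$, and
that $f_{-\alpha}=1/f_\alpha$. For three morphisms to $\P^1$ we use the
abbreviation
\[a\cdot b\doteq c\qquad\text{for}\qquad a'b'c''=a''b''c'\]
(compare the convention of \cite{IKLPR}). The next lemma reconciles the
two forms in which $F_R$ is defined in \cite{BB11}.

\begin{lemma}\label{le:homogeneous}
Given {\rm(i)}, condition {\rm(ii)} is equivalent to
\begin{enumerate}
\item[\rm(ii)$'$] $f_\alpha\cdot f_\beta\doteq f_\gamma$ on $Y$ for all
roots $\alpha$, $\beta$, $\gamma=\alpha+\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
For finite $a$ and $b$, the relation $a\cdot b\doteq c$ means that $c$ is
finite and equals $ab$. So (ii) is the relation (ii)$'$ restricted to
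$U_\alpha\cap U_\beta$. With $\delta=-\gamma$ this relation reads
$f'_\alpha f'_\beta f'_\delta=f''_\alpha f''_\beta f''_\delta$. It does
not change if we permute $\alpha,\beta,\delta$ or negate all three. At
any point, two of $f_\alpha,f_\beta,f_\delta$ or two of their reciprocals
are finite. Near that point the relation is therefore an instance of
(ii).
\end{proof}

\begin{con}[The universal $R$-data]\label{con:data}
For $H\subseteq N(R)_\Q$ let $X[H]\subseteq X(R)$ be the union of the
affine charts of all cones contained in $H$. The charts of two cones meet
in the chart of their intersection, so $X[H]\cap X[H']=X[H\cap H']$. Put
$X_\alpha=X[\alpha\geq0]$. Then
\begin{equation}\label{eq:chart}
\textstyle X_S=\bigcap_{\alpha\in S}X_\alpha .
\end{equation}
Every cone lies on one side of $\alpha^\perp$. On the chart of a cone
$\sigma$ with $\alpha\geq0$ the function $x^\alpha$ is regular, and it is
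invertible exactly on the chart of $\sigma\cap\alpha^\perp$ (see
\cite[1.3, 1.4]{Ful} for these facts about charts). Hence the family
$(X_\alpha,x^\alpha)_{\alpha\in R}$ satisfies (i); in particular
$X_\alpha$ is the whole domain of regularity of $x^\alpha$. It satisfies
(ii) because $\alpha\geq0$ and $\beta\geq0$ imply $\alpha+\beta\geq0$.
We call it the {\sl universal $R$-data}.
\end{con}

\subsection{Representability}
For $R$-data on $Y$ and a set of simple roots $S$ we imitate
\eqref{eq:chart} and put $Y_S=\bigcap_{\alpha\in S}U_\alpha$. Part (a)
below is the classical argument showing that a parabolic set of roots
contains a positive system, cf.\ \cite[Ch.~VI, \S1.7]{Bou}. The two
properties of simple roots used in the proof can be found in
\cite[10.2]{Hum}.

\begin{lemma}\label{le:cover}
{\rm(a)} The open sets $Y_S$ cover $Y$.

{\rm(b)} If $Y=Y_S$, then $f_\gamma=\prod_{\alpha\in S}f_\alpha^{m_\alpha}$
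for every positive root $\gamma=\sum_{\alpha\in S}m_\alpha\alpha$. In
particular, the functions $f_\alpha$, $\alpha\in S$, determine the data.
\end{lemma}
\begin{proof}
(a) Let $y\in Y$ and $P=\{\alpha\in R;\:y\in U_\alpha\}$. Choose $S$ so
that its set of positive roots $R^+$ contains as many elements of $P$ as
possible. Suppose that some $\alpha\in S$ is not in $P$. Then
$-\alpha\in P$ by (i). The reflection in $\alpha$ carries $R^+$ to the
positive system $(R^+\setminus\{\alpha\})\cup\{-\alpha\}$, which
contradicts the choice of $S$. Thus $y\in Y_S$.

(b) A positive root that is not simple is the sum of a simple root and a
positive root. So the formula follows from (ii) by induction on the
height. For the negative roots we have $f_{-\gamma}=1/f_\gamma$.
\end{proof}

\begin{thm}\label{thm:R}
Any $R$-data $D$ on a scheme $Y$ are the pull-back of the universal
$R$-data under exactly one morphism $h\colon Y\to X(R)$. That is, $X(R)$
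represents $F_R$.
\end{thm}
\begin{proof}
Let $h_S\colon Y_S\to X_S$ be the morphism to affine space defined by
$h_S^*x^\alpha=f_\alpha$ for $\alpha\in S$. By \eqref{eq:chart}, a
morphism inducing $D$ maps $Y_S$ into $X_S$, so it equals $h_S$ there.
Since the $Y_S$ cover $Y$, this proves uniqueness, for every $Y$.

By Lemma \ref{le:cover}(b), the morphism $h_S$ does induce $D|_{Y_S}$.
Uniqueness, applied to $Y_S\cap Y_{S'}$, shows that the $h_S$ agree on
overlaps. They glue to a morphism inducing $D$.
\end{proof}

\begin{rem}
By Lemma \ref{le:homogeneous}, the closed subscheme of $(\P^1)^{R^+}$
defined by (ii)$'$ also represents $F_R$. So it is isomorphic to $X(R)$,
and we recover the equations of \cite[Cor.~1.16]{BB11}. Here all triples
of roots with $\alpha+\beta=\gamma$ are to be used, whatever their
lengths.
\end{rem}

\section{Root systems of type $A$}\label{sec:A}

\subsection{\boldmath $A_n$-data as matrices}
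Let $n\geq0$ and $I=\{1,\ldots,n+1\}$. The roots of $A_n$ are the
differences $u_i-u_j$ of distinct basis vectors indexed by $I$. Sets of
simple roots correspond to orderings of $I$, the simple roots being the
consecutive differences. Writing $t_{ij}=f_{u_i-u_j}$ for $i\neq j$, we
regard $A_n$-data on $Y$ as a matrix $t$ of morphisms $Y\to\P^1$ with
\begin{equation}\label{eq:cocycle}
t_{ii}=1,\qquad t_{ij}\cdot t_{jk}\doteq t_{ik}\qquad(i,j,k\in I).
\end{equation}
Indeed, for distinct indices this is (ii)$'$, for $i=k$ it says
$t_{ji}=1/t_{ij}$, and for $i=j$ or $j=k$ it holds trivially.

To extend $t$ to $A_{n+1}$-data is to give morphisms $z_i=t_{i,n+2}$ with
\begin{equation}\label{eq:curve}
t_{ij}\cdot z_j\doteq z_i\qquad(i,j\in I).
\end{equation}
There are no further conditions, because by the symmetry in the proof of
Lemma \ref{le:homogeneous} each set of three indices contributes a single
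equation. For the same reason it is enough to take $i<j$ in
\eqref{eq:curve}.

\subsection{The morphism \boldmath $X(A_{n+1})\to X(A_n)$}
Forgetting the $z_i$ defines, by Theorem \ref{thm:R}, a morphism
$X(A_{n+1})\to X(A_n)$. It pulls back $x^\alpha$ to $x^\alpha$, so it is
the toric morphism of the inclusion $A_n\subset A_{n+1}$.

\begin{con}\label{con:curve}
For $A_n$-data $t$ on $Y$ let $C(t)\subseteq(\P^1_Y)^{n+1}$ be the closed
subscheme given by the equations \eqref{eq:curve} in the coordinates
$z_1,\ldots,z_{n+1}$. Theorem \ref{thm:R} shows that
\[C(t)=Y\times_{X(A_n)}X(A_{n+1}).\]
We equip $C(t)\to Y$ with the sections
\[
s_-=(0,\ldots,0),\qquad s_+=(\infty,\ldots,\infty),\qquad
s_k=(t_{1k},\ldots,t_{n+1,k})\quad(k\in I).
\]
Setting $z_k=1$ in \eqref{eq:curve} forces $z_i=t_{ik}$ for all $i$.
Thus, if we identify a section with its image, $z_k^{-1}(1)=s_k$ as
closed subschemes. For the universal data we obtain
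$X(A_{n+1})\to X(A_n)$ with the sections of \cite[Constr.~3.6]{BB11}.
\end{con}

\begin{prop}\label{prop:flat}
The morphism $C(t)\to Y$ is projective, flat and of finite presentation,
and its fibres are reduced.
\end{prop}
\begin{proof}
Projectivity and finite presentation are clear. For the rest, Lemma
\ref{le:cover}(a) allows us to assume, after renumbering, that
$Y=\Spec A$ and that all $t_{k,k+1}$ are finite. Then $Y$ maps to the
chart of the standard ordering. By \eqref{eq:chart}, the preimage of this
chart in $X(A_{n+1})$ is $X[u_1\geq\cdots\geq u_{n+1}]$. It is covered by
the charts of the $n+2$ chambers obtained by inserting $u_{n+2}$ into the
ordering. Insertion between $u_k$ and $u_{k+1}$ replaces the coordinate
$t_{k,k+1}$ by its two factors $z_k$ and $w_{k+1}$, where $w_i=1/z_i$.
Insertion at an end adds the coordinate $w_1$ or $z_{n+1}$. So $C(t)$ is
covered by the spectra of
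\[
A[w_1],\qquad
A[z_k,w_{k+1}]/(z_kw_{k+1}-t_{k,k+1})\quad(1\leq k\leq n),\qquad
A[z_{n+1}].
\]
These rings are free $A$-modules, and they are reduced if $A$ is a field.
\end{proof}

\section{Losev-Manin moduli spaces}\label{sec:LM}

\subsection{Families of pointed chains}\label{subsec:moduli}
We recall the moduli problem of \cite{LM00} in the terminology of
\cite[\S3.1]{BB11}.

\begin{defi}\label{defi:curve}
A {\sl chain} over an algebraically closed field is a nodal curve
$C_1\cup\cdots\cup C_m$ made from $m\geq 1$ copies of $\P^1$ by
identifying $0\in C_c$ with $\infty\in C_{c+1}$ for $1\leq c<m$. Its
{\sl ends} are $s_+=\infty\in C_1$ and $s_-=0\in C_m$. An
{\sl $A_n$-curve} is a chain with smooth points $s_1,\ldots,s_{n+1}$
different from the ends, such that every component carries at least one
of them. These points may coincide.

An {\sl $A_n$-curve over a scheme $Y$} is a proper flat morphism
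$\pi\colon C\to Y$ with sections $s_-,s_+,s_1,\ldots,s_{n+1}$ whose
geometric fibres are $A_n$-curves. The functor $\overline{L}_{n+1}$ sends
$Y$ to the set of $A_n$-curves over $Y$, up to isomorphisms respecting
the sections.
\end{defi}

We use three standard facts about a proper flat morphism $\pi\colon C\to Y$
of finite presentation with one-dimensional fibres.
\begin{enumerate}
\item[(F1)] A section through smooth points of the fibres is an effective
Cartier divisor, compatibly with base change \cite[\S\S1.1, 1.2]{KM85}.
\item[(F2)] If all cohomology groups of a line bundle $\mathscr L$ vanish
on every geometric fibre, then $R^q\pi_*\mathscr L=0$ for all $q\geq0$.
This is cohomology and base change \cite[Tag 0B91]{Stacks} combined with
Nakayama's lemma.
\item[(F3)] A $Y$-morphism between two such families is an isomorphism if
it is one on every geometric fibre \cite[17.9.5]{EGA}.
\end{enumerate}

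\begin{rem}
Following \cite{BB11}, we did not require finite presentation in
Definition \ref{defi:curve}. A reader who requires it, or who works over
locally noetherian schemes, may skip this remark. We check that (F1),
(F2) and (F3) hold without it.

By a theorem of Raynaud and Gruson (\cite[Part I, \S3.4]{RG71},
\cite[Tag 05I5]{Stacks}), a flat scheme of finite type over a henselian
local ring is of finite presentation in a neighbourhood of each point of
the closed fibre. If the scheme is proper, these neighbourhoods cover it.
So $\pi$ becomes finitely presented after each of the base changes
$\Spec\O^h_{Y,y}\to Y$, which are flat and jointly surjective. Now (F2)
follows by flat base change. The morphism $g$ in (F3) is proper with
finite fibres, hence finite, and the bijectivity of $\O\to g_*\O$ can be
tested after the same base changes. In (F1), the ideal of the section is
of finite type because $\pi$ is, and it commutes with base change because
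the section is flat over $Y$. Its stalks are free of rank one by
faithfully flat descent, so it is invertible.
\end{rem}

\subsection{The universal curve}
We describe the fibres of the family of Construction \ref{con:curve}. Let
$t$ be $A_n$-data over an algebraically closed field $K$. By Lemma
\ref{le:cover} we can number the indices so that, for $i<j$, the value
$t_{ij}=t_{i,i+1}\cdots t_{j-1,j}$ is finite. Cutting $I$ after each $k$
with $t_{k,k+1}=0$ gives consecutive intervals $P_1,\ldots,P_m$. For $i<j$
we have $t_{ij}\in K^*$ if $i$ and $j$ lie in the same interval, and
$t_{ij}=0$ otherwise.

\begin{prop}\label{prop:fibre}
In this situation $C(t)$ is an $A_n$-curve $L_1\cup\cdots\cup L_m$. For
$i\in P_c$, the coordinate $z_i$ is $\infty$ on $L_1,\ldots,L_{c-1}$, an
isomorphism on $L_c$, and $0$ on $L_{c+1},\ldots,L_m$.
\end{prop}
\begin{proof}
The equations \eqref{eq:curve} within $P_c$ express the coordinates
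$z_i$, $i\in P_c$, as fixed nonzero multiples of one of them, say $y_c$.
The remaining equations say that $y_a=0$ or $y_b=\infty$ whenever $a<b$.
Looking at the first nonzero coordinate of a solution, we see that the
solutions form the union of the lines
\[
L_c=\{(0,\ldots,0,y_c,\infty,\ldots,\infty)\}\subseteq(\P^1)^m .
\]
As $C(t)$ is reduced, it equals this union. Only consecutive lines meet,
and they do so transversally, at $y_c=0$, $y_{c+1}=\infty$. So $C(t)$ is
a chain with ends $s_+$ and $s_-$. For $i\in P_c$ we have $z_i(s_i)=1$,
so $s_i$ lies on $L_c$ and is neither a node nor an end.
\end{proof}

By Propositions \ref{prop:flat} and \ref{prop:fibre}, $C(t)$ is an
$A_n$-curve over $Y$ for any $A_n$-data $t$ on any scheme $Y$. The
construction commutes with base change, so it defines a morphism of
functors $F_{A_n}\to\overline{L}_{n+1}$.

\subsection{Comparison of the two functors}
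Let $\pi\colon C\to Y$ be an $A_n$-curve. We view $\O_C$ as a subsheaf of
$\O_C(s_i)$. The two sheaves agree near $s_-$ and $s_+$, so a section $f$
of $\O_C(s_i)$ has values $f(s_\pm)\in\O_Y(Y)$.

\begin{lemma}\label{le:ends}
For each $i\in I$, the map $f\mapsto(f(s_-),f(s_+))$ is an isomorphism
$\pi_*\O_C(s_i)\to\O_Y^{\oplus2}$.
\end{lemma}
\begin{proof}
Put $\mathscr L=\O_C(s_i-s_--s_+)$. By (F2) and the exact sequence
\[0\to\mathscr L\to\O_C(s_i)\to\O_{s_-}\oplus\O_{s_+}\to0\]
it suffices to show that $\mathscr L$ has no cohomology on a geometric
fibre. There a section of $\mathscr L$ is a function that vanishes at
both ends and is constant on each component not containing $s_i$. Hence
it is zero on these components. On the remaining component it vanishes at
$0$ and $\infty$ and has at most one simple pole, so it is zero there
too. Thus $H^0=0$. A chain with $m$ components has
$\chi(\O)=m-(m-1)=1$. Therefore $\chi(\mathscr L)=0$, and $H^1=0$.
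\end{proof}

\begin{prop}\label{prop:coordinates}
{\rm(a)} For each $i\in I$ there is exactly one morphism
$z_i\colon C\to\P^1$ with $z_i\circ s_-=0$, $z_i\circ s_+=\infty$ and
$z_i^{-1}(1)=s_i$ as closed subschemes.

{\rm(b)} Put $t_{ij}=z_i\circ s_j$. Then $t_{ij}\cdot z_j\doteq z_i$ on
$C$ for all $i,j\in I$.
\end{prop}
\begin{proof}
(a) If $z^{-1}(1)=s_i$, there is a unique isomorphism
$z^*\O(1)\cong\O_C(s_i)$ taking $z'-z''$ to $1$. So morphisms with this
property correspond to pairs of generating sections $a_i,b_i$ of
$\O_C(s_i)$ with $a_i-b_i=1$. The conditions at the ends become
$a_i(s_-)=0$ and $a_i(s_+)=1$, and by Lemma \ref{le:ends} exactly one
section $a_i$ satisfies them. It remains to see that $a_i$ and
$b_i=a_i-1$ generate. Away from $s_i$ their difference does. On each
geometric fibre $a_i$ is not constant, so it has a pole at $s_i$, which
means that it generates $\O_C(s_i)$ at that point.

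(b) Working locally on $Y$, write $t_{ij}=(p:q)$ with $p,q\in\O_Y(Y)$. We
have to show that the section
\[F=p\,a_jb_i-q\,b_ja_i\]
of $\O_C(s_i+s_j)$ is zero. After restriction of the line bundles to the
divisor $s_j$ we have $a_j=b_j$, because $z_j\circ s_j=1$, and
$p\,b_i=q\,a_i$, because $z_i\circ s_j=(p:q)$. So $F$ restricts to zero
on $s_j$, that is, $F$ is a section of the subsheaf $\O_C(s_i)$. It
vanishes on $s_-$, where $a_i=a_j=0$, and on $s_+$, where $b_i=b_j=0$. By
Lemma \ref{le:ends}, $F=0$.
\end{proof}

\begin{thm}\label{thm:LM}
The morphism $F_{A_n}\to\overline{L}_{n+1}$, $t\mapsto C(t)$, is an
isomorphism of functors on the category of all schemes. Consequently
$X(A_n)$ is the fine moduli space of $A_n$-curves, and the universal
$A_n$-data correspond to the universal curve $X(A_{n+1})\to X(A_n)$.
\end{thm}
\begin{proof}
For an $A_n$-curve $C$ over $Y$ let $t(C)$ be the matrix
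$(z_i\circ s_j)$. Its diagonal entries are $1$, and restricting the
identity of Proposition \ref{prop:coordinates}(b) to $s_k$ gives
$t_{ij}\cdot t_{jk}\doteq t_{ik}$. So $t(C)$ satisfies
\eqref{eq:cocycle}. By their uniqueness, the $z_i$ are compatible with
isomorphisms and with base change. We show that $C\mapsto t(C)$ is
inverse to $t\mapsto C(t)$.

The coordinates of $C(t)$ have the three properties in Proposition
\ref{prop:coordinates}(a), and the $i$-th coordinate of $s_j$ is
$t_{ij}$. Hence $t(C(t))=t$.

Conversely, let $t=t(C)$. By Proposition \ref{prop:coordinates}(b) the
$z_i$ define a $Y$-morphism $z\colon C\to C(t)$, and it respects all the
sections. To prove that $z$ is an isomorphism we may assume, by (F3),
that $C=C_1\cup\cdots\cup C_m$ is an $A_n$-curve over an algebraically
closed field $K$. Renumber the marked points so that those on $C_1$ come
first, then those on $C_2$, and so on. If $s_i\in C_c$, uniqueness shows
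that $z_i$ is $\infty$ on $C_1,\ldots,C_{c-1}$, a nonzero multiple of the
standard coordinate on $C_c$, and $0$ on $C_{c+1},\ldots,C_m$. So for
$i<j$ the value $t_{ij}=z_i(s_j)$ lies in $K^*$ if $s_i$ and $s_j$ are on
the same component, and is $0$ otherwise. The intervals of Proposition
\ref{prop:fibre} are therefore $P_c=\{i;\:s_i\in C_c\}$, and $z$ maps
each $C_c$ isomorphically onto $L_c$. The inverses $L_c\to C_c$ agree at
the nodes and glue to an inverse of $z$.
\end{proof}

\end{document}
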